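\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\GG}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hl}{H^1_{\rm loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

\title[Convection-diffusion in a cylinder without periodicity]{Stationary convection-diffusion in an infinite cylinder without periodicity or decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the Neumann problem for a stationary convection-diffusion equation in an infinite cylinder to have a bounded solution. The coefficients are only assumed bounded, measurable and uniformly elliptic, and the data are arbitrary. We describe all bounded solutions and their behaviour at infinity. The trichotomy of Pettersson and Piatnitski, known for periodic ends and exponentially decaying data, is extended to all such coefficients under an integrability condition that is necessary for data of constant sign. For unbounded convection, we show that logarithmic growth is the threshold at which more than two independent bounded solutions of the homogeneous problem can appear.
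\end{abstract}

\maketitle

\section*{Introduction}

Let $Q\subset\R^{d-1}$ be a bounded Lipschitz domain, $\GG=\R\times Q$ and $\Sigma=\R\times\partial Q$, and let $\nu$ be the exterior normal. We ask when the problem
\begin{equation}\label{prob}
\begin{cases}
-\operatorname{div}(a\nabla u)+b\cdot\nabla u=f&\text{in }\GG,\\
a\nabla u\cdot\nu=g&\text{on }\Sigma
\end{cases}
\end{equation}
has a bounded solution, how many such solutions there are, and how they behave as $|x_1|\to\infty$.

Pettersson and Piatnitski \cite{PP} answered these questions under three hypotheses: $a$ is symmetric, the coefficients are periodic in each end of the cylinder, and $f,g$ decay exponentially. According to the signs of two effective drifts $\bar b^\pm$, defined by cell problems, they obtained a two-parameter family of solutions, a one-parameter family, or solvability under an orthogonality condition. We remove all three hypotheses. The results are as follows.

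The adjoint problem has two distinguished solutions: a positive solution $p$ with zero flux through the cross-sections, and a solution $q$ with unit flux. Let $P_n$ be the integral of $p$ over $(n,n+1)\times Q$, and let $t_n$ be the maximum of $q/p$ on $\{x_1=n\}$. Suppose that the $L^2$ norms of $f$ and $g$ over sections of unit length are bounded. Our main result is that \eqref{prob} has a bounded solution \emph{if and only if}, for some $c\in\R$,
\begin{equation}\label{crit}
\sup_{n\in\mathbb Z}\Big|\,c\,t_n+\int_0^n\Big(\int_Q f\,(q-t_np)\,dx'+\int_{\partial Q}g\,(q-t_np)\,d\sigma'\Big)dx_1\Big|<\infty .
\end{equation}
A version for functionals, with no hypothesis on the data, describes the range of the operator exactly.

Call an end of the cylinder transient if $\sum 1/P_n$ converges over that end, and recurrent otherwise. The three cases of \cite{PP} occur when the number of transient ends is two, one and zero, respectively. They hold for data that are integrable with a weight expressed through the $P_n$, and this integrability is necessary for data of constant sign near each end. For a periodic end the weight is $1$ if the effective drift is nonzero, and $1+|x_1|$ if it vanishes. For stationary ergodic ends the trichotomy holds with exponential stabilization, two Lyapunov exponents taking the place of $-\bar b^\pm$.

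Some bound on $b$ is needed. The bounded solutions of the homogeneous problem still form a space of dimension at most two if $|b|\le\varepsilon\log|x_1|$ at infinity with $\varepsilon$ small. For $|b|=O(\log|x_1|)$ the dimension can be arbitrarily large.

Stabilization in half-cylinders for operators without convection is classical; see \cite{LP}, and \cite{Ne} for equations with a zero order term. Periodic convection in a half-cylinder was treated in \cite{Pi,PaPi}. The adjoint kernel was studied in \cite{AP} for long periodic cylinders, and in \cite{HM,YZ} for two centred periodic media joined by an interface. From \cite{AP,PP} we take the construction of $p$ by adjoint Neumann problems and the factorization by a positive adjoint solution. Lemma~\ref{sign} is a non-periodic form of a comparison lemma of \cite{AP}.

In one dimension, \eqref{crit} is the variation of constants formula and the series test is the classical test by the scale function. For random walks on a discrete strip, Bolthausen and Goldsheid \cite{BG} characterized recurrence in ergodic environments by a Lyapunov exponent. Dolgopyat and Goldsheid \cite{DG1,DG2} studied invariant densities, harmonic coordinates and Green functions of such walks in a fixed environment. The functions $p,h$ and the exponents $\lambda^\pm$ below are continuous counterparts of objects in those papers, which work with products of finite matrices. We know of no earlier solvability criterion for \eqref{prob} with general coefficients and data.

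Section~\ref{s1} fixes the setting, and Section~\ref{s2} constructs $p$ and $q$. The main result, Theorem~\ref{main}, is proved in Section~\ref{s3}. Section~\ref{s4} contains the trichotomy, Section~\ref{s5} the periodic and ergodic cases, and Section~\ref{s6} the results on unbounded convection. The standard local estimates used throughout are collected in Section~\ref{s7}.

\section{Problem statement}\label{s1}

Let $d\ge2$ and $x=(x_1,x')$. The letters $j,k,l,m,n$ denote integers. We write
\begin{gather*}
G_s^t=(s,t)\times Q,\quad \Sigma_s^t=(s,t)\times\partial Q,\quad S_t=\{t\}\times\ov Q,\quad D_n=G_n^{n+1},\quad I_n=G_{n-1}^{n+1},\\
\chi_n=\min\{1,(x_1-n)^+\},\qquad\theta_n=\chi_{n-1}-\chi_n .
\end{gather*}
Thus $\sum\theta_n=1$, and $\chi_m-\chi_n=\theta_{m+1}+\dots+\theta_n$ for $m<n$. The maximum and minimum of a continuous function $z$ on $S_n$ are denoted by $\ov z_n$ and $\un z_n$.

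The space $\Hl$ consists of the functions lying in $H^1(G_{-k}^k)$ for every $k$, and $H^1_c$ of those that vanish for large $|x_1|$. We put
\[
V_k=\{\varphi\in\Hl:\nabla\varphi=0\text{ for }|x_1|>k\},\qquad V=\bigcup_kV_k,\qquad[\varphi]=\varphi(+\infty)-\varphi(-\infty).
\]
Except in Section~\ref{s6}, we always assume:
\begin{itemize}
\item[\bf(H1)] $a$ is a measurable real matrix, not necessarily symmetric, with $|a|\le\Lambda$ and $a\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ for $\xi\in\R^d$.
\item[\bf(H2)] $b$ is a measurable real vector field with $|b|\le\Lambda$.
\end{itemize}
The positive constants $C$ and $\delta$ depend only on $d,Q,\Lambda$, and $X\asymp Y$ means $X/C\le Y\le CX$. Set
\[
\cA(u,\varphi)=\int_\GG\big(a\nabla u\cdot\nabla\varphi+\varphi\,b\cdot\nabla u\big)\,dx .
\]
By \emph{data} we mean a linear functional $F$ on $H^1_c$ for which all the numbers
\[
\|F\|_n=\sup\{|\la F,\theta_n\varphi\ra|:\ \varphi\in\Hl,\ \|\varphi\|_{H^1(I_n)}\le1\}
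\]
are finite. For $u\in\Hl$ we write $Au=F$ if $\cA(u,\varphi)=\la F,\varphi\ra$ for all $\varphi\in H^1_c$. Problem \eqref{prob} is the case $\la F,\varphi\ra=\int_\GG f\varphi\,dx+\int_\Sigma g\varphi\,d\sigma$. Clearly
\begin{equation}\label{triv}
\|Au\|_n\le C\|\nabla u\|_{L^2(I_n)} .
\end{equation}

\begin{definition}
A function $u\in\Hl$ is \emph{bounded} if $\sup_n\|u\|_{H^1(D_n)}<\infty$. It \emph{stabilizes} to $K^\pm$ if $\|u-K^\pm\|_{H^1(D_n)}\to0$ as $n\to\pm\infty$.
\end{definition}

In \cite{PP} boundedness is defined with the $L^2(D_n)$ norm. By Caccioppoli's inequality, the two notions agree for solutions of $Au=F$ whenever $\sup_n\|F\|_n<\infty$.

We call $v\in\Hl$ an \emph{adjoint solution} if $\cA(\varphi,v)=0$ for all $\varphi\in H^1_c$. Solutions and adjoint solutions in $G_s^t$ are defined with test functions supported in $(s,t)\times\ov Q$. Introduce the Wronskian
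\[
W_n(u,v)=\int_{D_n}\big(v\,a\nabla u-u\,(a^T\nabla v+bv)\big)\cdot e_1\,dx ,
\]
which satisfies $|W_n(u,v)|\le C\|u\|_{H^1(D_n)}\|v\|_{H^1(D_n)}$. If $\zeta(x_1)$ is Lipschitz and one of $u,v,\zeta$ vanishes for large $|x_1|$, the product rule gives
\[
\cA(u,\zeta v)-\cA(\zeta u,v)=\int_\GG\big(v\,a\nabla u-u\,(a^T\nabla v+bv)\big)\cdot\nabla\zeta\,dx .
\]
Hence, if $Au=F$, $Az=0$ and $v$ is an adjoint solution, then
\begin{gather}
\la F,(\chi_m-\chi_n)v\ra=W_m(u,v)-W_n(u,v),\label{green}\\
A(\chi_nz)=-W_n(z,\cdot\,).\label{cut}
\end{gather}
In particular $W_n(z,v)$ does not depend on $n$. We call $J(v)=-W_n(1,v)$ the \emph{flux} of $v$. For $\varphi\in V$ we have $\varphi-\varphi(-\infty)-[\varphi]\chi_n\in H^1_c$, so that
\begin{equation}\label{flux}
\cA(\varphi,v)=\int_\GG(a^T\nabla v+bv)\cdot\nabla\varphi\,dx=J(v)\,[\varphi].
\end{equation}
Formulas \eqref{green} and \eqref{flux} also hold for adjoint solutions in $G_s^t$, provided $\chi_m-\chi_n$ and $\nabla\varphi$ are supported in $(s,t)\times\ov Q$.

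\section{The adjoint problem}\label{s2}

\begin{theorem}\label{adj}
\begin{enumerate}[\rm(i)]
\item There is a unique positive adjoint solution $p$ with $J(p)=0$ and $\int_{D_0}p\,dx=1$. With $P_n=\int_{D_n}p\,dx$, one has $p\asymp P_n\asymp P_{n+1}$ in $I_n$. Every positive adjoint solution $v$ in $G_{l-1}^{m+1}$, $l<m$, with zero flux satisfies
\begin{equation}\label{compare}
\sup_{G_l^m}v/p\le C\inf_{G_l^m}v/p .
\end{equation}
\item There is a unique adjoint solution $q$ such that $\max_{S_0}q/p=0$ and
\begin{equation}\label{qclass}
J(q)=1,\qquad\sup_n\,\inf_{c\in\R}\|q-cp\|_{H^1(D_n)}<\infty .
\end{equation}
The numbers $t_n=\max_{S_n}q/p$ and $s_n=\min_{S_n}q/p$ satisfy
\begin{gather}
q\le t_np\ \text{ for }x_1\le n,\qquad q\ge s_np\ \text{ for }x_1\ge n,\label{mono}\\
t_{n+1}-t_n\asymp s_{n+1}-s_n\asymp1/P_n,\label{incr}\\
\|q-t_np\|_{H^1(I_n)}+\|q-t_np\|_{L^\infty(I_n)}\le C.\label{qest}
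\end{gather}
\item There is a solution of $Ah=0$ such that, for all $n$,
\begin{equation}\label{hest}
W_n(h,p)=1,\qquad W_n(h,q)=0,\qquad\|h-t_n\|_{H^1(I_n)}\le C/P_n .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{definition}
The right end of $\GG$ is \emph{transient} if $\sum_{n\ge0}1/P_n<\infty$, and \emph{recurrent} otherwise. For the left end the sum is taken over $n\le0$.
\end{definition}

By \eqref{incr}, an end is transient exactly when $t_n$ stays bounded along it. By \eqref{compare}, two operators that coincide in a half-cylinder have comparable sequences $P_n$ there. The type of an end therefore depends only on the coefficients in that end.

The proof of Theorem~\ref{adj} occupies the rest of the section.

\subsection{The function $p$}\label{ssp}
The form $\cA$, with integration over $G_{-k}^k$, defines a Fredholm operator of index zero from $H^1(G_{-k}^k)$ to its dual. By the strong maximum principle its kernel consists of the constants. So the adjoint kernel is spanned by one function $p^k$.

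If $p^k$ changed sign, there would be a bounded $f>0$ with $\int fp^k\,dx=0$, and the Neumann problem in $G_{-k}^k$ with right-hand side $f$ would be solvable. Its solution would be a nonconstant supersolution attaining its minimum, which is impossible. Hence we may take $p^k\ge0$ and $\int_{D_0}p^k\,dx=1$.

By Lemma~\ref{local}, a subsequence converges locally uniformly and weakly in $\Hl$ to a positive adjoint solution $p$, and $p\asymp P_n\asymp P_{n+1}$ in $I_n$. Since $\cA(\chi_0,p^k)=0$, we have $J(p)=0$.

Put $\beta=a^T\nabla p+bp$ and $\xi=\nabla p/p$. For $\varphi\in H^1_c\cap L^\infty$, testing the equation for $p$ with $\varphi^2/p$ gives
\[
\int\varphi^2(a^T\xi+b)\cdot\xi\,dx=2\int\varphi\,(a^T\xi+b)\cdot\nabla\varphi\,dx ,
\]
whence $\|\varphi\xi\|_{L^2}\le C\|\varphi\|_{H^1}$. By truncation this holds for all $\varphi\in H^1_c$. Extending functions from $D_n$ by reflection in $x_1$ and a cutoff, we get
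\begin{equation}\label{mult}
\|\varphi\beta\|_{L^2(D_n)}\le CP_n\|\varphi\|_{H^1(D_n)},\qquad\|p^{\pm1}\varphi\|_{H^1(D_n)}\le CP_n^{\pm1}\|\varphi\|_{H^1(D_n)}
\end{equation}
for $\varphi\in H^1(D_n)$. By \eqref{flux}, $\int\beta\cdot\nabla\varphi\,dx=0$ for $\varphi\in V$. Apply this to products of truncations and pass to the limit using \eqref{mult}. This gives
\begin{equation}\label{skew}
\int\big(u\,\beta\cdot\nabla\varphi+\varphi\,\beta\cdot\nabla u\big)\,dx=0\quad\text{if }u,\varphi\in V,\text{ or if }u\in\Hl,\ \varphi\in H^1_c .
\end{equation}

\begin{lemma}\label{sign}
Let $v$ be an adjoint solution in $G_{l-1}^{m+2}$, $l<m$. If $\sup_{D_l}v/p<\inf_{D_m}v/p$, then $J(v)>0$.
\end{lemma}

\begin{proof}
Put $r=v/p$, $\alpha=\sup_{D_l}r$ and $\alpha'=\inf_{D_m}r$. Define $\varphi\in V$ as $\min\{\max\{r,\alpha\},\alpha'\}$ in $G_l^{m+1}$, extended by $\alpha$ to the left and by $\alpha'$ to the right. We have $a^T\nabla v+bv=p\,a^T\nabla r+r\beta$. Almost everywhere on $\{\nabla\varphi\ne0\}$ we have $r=\varphi$ and $\nabla r=\nabla\varphi$. So \eqref{flux} and \eqref{skew} give
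\[
J(v)(\alpha'-\alpha)=\int p\,a\nabla\varphi\cdot\nabla\varphi\,dx>0 .\qedhere
\]
\end{proof}

Let $v$ be as in part (i). Lemma~\ref{sign}, applied to $\pm v$, shows that the ranges of $v/p$ on any two closed cells $\ov D_j$, $l\le j<m$, intersect. Harnack's inequality in these two cells gives \eqref{compare}.

If $v$ is such a solution in all of $\GG$, then $v-(\inf v/p)\,p$ is either zero or positive, and has zero flux. In the second case its ratio to $p$ would have a positive infimum by \eqref{compare}, which is absurd. This proves (i).

\subsection{The functions $q$ and $h$}
Define
\begin{align*}
\cE(u,\varphi)&=\int\big(p\,a\nabla u\cdot\nabla\varphi+\varphi\,\beta\cdot\nabla u\big)\,dx,\\
\cE^*(u,\varphi)&=\int\big(p\,a^T\nabla u\cdot\nabla\varphi-\varphi\,\beta\cdot\nabla u\big)\,dx .
\end{align*}
For the pairs in \eqref{skew} we have $\cE(u,\varphi)=\cA(u,p\varphi)$ and $\cE^*(u,\varphi)=\cA(\varphi,pu)$. Let $\cB$ be either form. By \eqref{skew},
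\[
\cB(u,1)=\cB(1,u)=0,\qquad\cB(u,u)=\int p\,a\nabla u\cdot\nabla u\,dx\qquad(u\in V).
\]
Together with \eqref{mult}, this shows that $\cB$ is bounded and coercive on $V_k/\R$. Also, for $u\in V$,
\begin{equation}\label{Bflux}
\cE(u,\chi_n)=W_n(u,p),\quad\cE^*(u,\chi_n)=-W_n(1,pu),\quad|\cB(u,\chi_n)|\le CP_n\|\nabla u\|_{L^2(D_n)} .
\end{equation}
For the inequality, subtract from $u$ its mean over $D_n$.

By the Lax--Milgram lemma there is $z=z^k\in V_k$, with zero mean over $D_0$, such that
\begin{equation}\label{zk}
\cB(z,\varphi)=[\varphi]\qquad\text{for all }\varphi\in V_k .
\end{equation}

\begin{lemma}\label{zlem}
Let $|n|\le k-6$. Then $z\le\ov z_n$ for $x_1\le n$, $z\ge\un z_n$ for $x_1\ge n$, and
\[
\ov z_{n+1}-\ov z_n\asymp\un z_{n+1}-\un z_n\asymp\operatorname*{osc}_{D_n}z\asymp\|\nabla z\|_{L^2(G_{n-1}^{n+2})}\asymp1/P_n .
\]
\end{lemma}

\begin{proof}
We have $[z]=\cB(z,z)\ge0$, so $\varphi=(z-z(+\infty))^+$ belongs to $H^1_c$. Then $\cB(\varphi,\varphi)=\cB(z,\varphi)=0$, and $z\le z(+\infty)$. Likewise $z\ge z(-\infty)$. For $|n|<k$ the functions $(z-\ov z_n)^+1_{\{x_1<n\}}$ and $(\un z_n-z)^+1_{\{x_1>n\}}$ thus lie in $V_k\cap H^1_c$, and they vanish for the same reason. This proves the first two claims.

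Let $c$ be any constant. In $G_{-k}^k$, the function $z-c$ solves the homogeneous problem if $\cB=\cE$, and $p(z-c)$ is an adjoint solution if $\cB=\cE^*$. In both cases Harnack's inequality and the local $L^\infty$ bound apply to $z-c$.

The oscillations of $z$ over $D_n$ and $G_{n-1}^{n+2}$ are $o_n=\ov z_{n+1}-\un z_n$ and $O_n=\ov z_{n+2}-\un z_{n-1}$. Apply Harnack's inequality to $z-\un z_{n-1}$ on $G_n^{n+2}$ and to $\ov z_{n+2}-z$ on $G_{n-1}^{n+1}$. We obtain
\[
O_n\le C(\un z_n-\un z_{n-1})\le Co_{n-1},\qquad O_n\le C(\ov z_{n+2}-\ov z_{n+1})\le Co_{n+1}.
\]
Since $o_{n-1},o_n,o_{n+1}\le O_n$, it follows that
\[
O_n\asymp o_n\asymp\ov z_{n+1}-\ov z_n\asymp\un z_{n+1}-\un z_n .
\]

Now test \eqref{zk} with $T(z)$, where $T(s)=\min\{\max\{s,\un z_{n-1}\},\ov z_{n+2}\}$. The term containing $\beta$ vanishes, because $T(z)\nabla z=\nabla\Theta(z)$ with $\Theta'=T$ and $\Theta(z)\in V$. Moreover $T(z)=z$ in $G_{n-1}^{n+2}$ and $[T(z)]\le O_n$. So $E_n=\|\nabla z\|_{L^2(G_{n-1}^{n+2})}$ satisfies
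\[
P_nE_n^2\le Co_n .
\]
The local $L^\infty$ bound and Poincar\'e's inequality give $o_n\le CE_n$. Finally, $1=\cB(z,\chi_n)\le CP_nE_n$ by \eqref{Bflux}. These three inequalities yield $E_n\asymp o_n\asymp1/P_n$.
\end{proof}

A subsequence of $z^k$ converges locally uniformly and weakly in $\Hl$. The limit $z$ satisfies the conclusions of Lemma~\ref{zlem} for every $n$.

For $\cB=\cE^*$ put $q=p\,(z-\ov z_0)$. This is an adjoint solution, and $J(q)=1$ by \eqref{Bflux} and \eqref{zk}. Lemma~\ref{zlem} and \eqref{mult} give \eqref{mono}--\eqref{qest}.

For $\cB=\cE$ we get $Az=0$ and $W_n(z,p)=1$. Since $W_n(1,q)=-1$, we can choose $h=z+{\rm const}$ with $W_n(h,q)=0$. Let $h_n$ be the mean of $h$ over $D_n$. Then $\|h-h_n\|_{H^1(I_n)}\le C/P_n$, and
\[
|h_n-t_n|=|W_n(h-h_n,\,q-t_np)|\le C/P_n .
\]
This proves (iii). Only the uniqueness of $q$ remains.

\subsection{Data supported in one section}

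\begin{lemma}\label{one}
Let $R$ be a linear functional on $\Hl$ with $|\la R,\varphi\ra|\le N\|\varphi\|_{H^1(I_n)}$ and $\la R,p\ra=0$. There are a solution of $Aw=R$ and a constant $K$ such that
\[
\|w\|_{H^1(D_m)}\le CNe^{-\delta(n-m)}\ \ (m<n),\qquad\|w-K\|_{H^1(D_m)}\le CNe^{-\delta(m-n)}\ \ (m\ge n).
\]
Moreover, $K=\la R,v\ra$ for every adjoint solution $v$ with the properties \eqref{qclass}.
\end{lemma}

\begin{proof}
By \eqref{mult} and Poincar\'e's inequality, $|\la R,p\varphi\ra|\le CNP_n\|\nabla\varphi\|_{L^2(I_n)}$. For large $k$, let $w=w^k\in V_k$ solve
\[
\cE(w,\varphi)=\la R,p\varphi\ra\quad(\varphi\in V_k),\qquad w(-\infty)=0 .
\]
Then $Aw=R$ in $G_{-k}^k$. The choice $\varphi=w$ gives $\|\nabla w\|_{L^2(G_{n-4}^{n+4})}\le CN$. The choice $\varphi=\chi_m$ gives
\begin{equation}\label{noflux}
W_m(w,p)=0\qquad\text{for }|m-n|\ge2,\ |m|<k .
\end{equation}

Let $n+2\le m<k$. Testing with $(w-\ov w_m)^+1_{\{x_1>m\}}$ and $(\un w_m-w)^+1_{\{x_1>m\}}$ shows that $\un w_m\le w\le\ov w_m$ for $x_1\ge m$. Put $o_m=\ov w_m-\un w_m$. The local $L^\infty$ bound gives $o_{n+2}\le CN$. For $m\le k-3$, Harnack's inequality for $w-\un w_m$ gives
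\[
o_{m+1}\le C(\un w_{m+1}-\un w_m)\le C(o_m-o_{m+1}).
\]
So $o_m$ decreases geometrically, and $|w-w(+\infty)|\le CNe^{-\delta(m-n)}$ for $x_1\ge m$. The same argument applies on the left. The gradient bound then gives $|w(+\infty)|+\|w\|_{H^1(G_{n-4}^{n+4})}\le CN$. Using Caccioppoli's inequality and letting $k\to\infty$ along a subsequence, we obtain $w$ and $K$ with the stated estimates. Relation \eqref{noflux} passes to the limit.

Choose $c_m$ such that $\|v-c_mp\|_{H^1(D_m)}$ is bounded. By \eqref{noflux},
\[
W_m(w,v)=W_m(w-K,\,v-c_mp)-K\to-K\qquad(m\to+\infty),
\]
and similarly $W_{-m}(w,v)\to0$. Now \eqref{green} gives $\la R,v\ra=K$.
\end{proof}

If $v$ satisfies \eqref{qclass}, the lemma shows that every bounded functional on $H^1(I_n)$ that annihilates $p$ also annihilates $v-q$. So $v-q$ is a multiple of $p$ in each $I_n$, and hence in $\GG$. The proof of Theorem~\ref{adj} is complete.

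\section{The case of arbitrary data}\label{s3}

For data $F$ and $c\in\R$ put
\[
\Psi_n=\Psi_n(c)=c\,t_n+\la F,(\chi_0-\chi_n)(q-t_np)\ra,\qquad\rho_n=\sum_me^{-\delta|m-n|}\|F\|_m ,
\]
with $\delta$ from Lemma~\ref{one}. Call $c$ \emph{admissible} if $\sup_{n\in\mathbb Z}|\Psi_n(c)|<\infty$.

\begin{theorem}\label{main}
Assume {\bf(H1)} and {\bf(H2)}.
\begin{enumerate}[\rm(i)]
\item The equation $Au=F$ has a bounded solution if and only if $\sup_n\|F\|_n<\infty$ and some $c$ is admissible.
\item If $\sup_n\|F\|_n<\infty$, there is a solution $u_F$ such that the bounded solutions are exactly the functions $u=u_F+c_0+ch$ with $c_0\in\R$ and $c$ admissible. They satisfy
\begin{gather}
\|u-c_0-\Psi_n\|_{H^1(D_n)}\le C\big(|\Psi_{n+1}-\Psi_n|+\rho_n\big),\label{up}\\
\sup_n\|u\|_{H^1(D_n)}\asymp\sup_n|c_0+\Psi_n|+\sup_n\|F\|_n .\label{equiv}
\end{gather}
Such a solution stabilizes to $K^+$ if and only if $\|F\|_n\to0$ and $c_0+\Psi_n\to K^+$ as $n\to+\infty$. The same holds at $-\infty$.
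\item The bounded solutions of $Au=0$ are spanned by $1$ and $h$ if both ends are transient. Otherwise they are constant.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{triv}, we may assume that $\sup_n\|F\|_n<\infty$.

\smallskip\noindent\textbf{Construction of $u_F$.}
The function
\[
Z_n=\la F,\theta_nq\ra-\la F,\theta_np\ra\,h=\la F,\theta_n(q-t_np)\ra-\la F,\theta_np\ra\,(h-t_n)
\]
solves the homogeneous problem. By \eqref{qest}, \eqref{hest} and \eqref{mult}, $\|Z_n\|_{H^1(I_n)}\le C\|F\|_n$. Define
\[
\la R_n,\varphi\ra=\la F,\theta_n\varphi\ra+W_n(Z_n,\varphi).
\]
Since $W_n(1,p)=W_n(h,q)=0$, $W_n(h,p)=1$ and $W_n(1,q)=-1$, we have $\la R_n,p\ra=\la R_n,q\ra=0$. Lemma~\ref{one} applies with $K=0$ and gives $w_n$ such that
\[
Aw_n=R_n,\qquad\|w_n\|_{H^1(D_m)}\le Ce^{-\delta|m-n|}\|F\|_n .
\]
By the maximum principle these properties determine $w_n$. Put
\[
u_F=\sum_{n\ge1}\chi_nZ_n+\sum_{n\le0}(\chi_n-1)Z_n+\sum_nw_n .
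\]
The first two sums are locally finite, and the third converges in $\Hl$. By \eqref{cut}, $\la A(\chi_nZ_n+w_n),\varphi\ra=\la F,\theta_n\varphi\ra$. Therefore $Au_F=F$.

In $D_n$ the first two sums add up to $Y_n+(\chi_n-1)Z_n$, where
\[
Y_n=\la F,(\chi_0-\chi_n)q\ra-\la F,(\chi_0-\chi_n)p\ra\,h .
\]
Consequently
\begin{equation}\label{uF}
\|u_F-Y_n\|_{H^1(D_n)}\le C\rho_n .
\end{equation}

\smallskip\noindent\textbf{Every bounded solution has the form $u_F+c_0+ch$.}
Let $u$ be a bounded solution, and put $u^k=(\chi_{-k-1}-\chi_k)u$ and $F^k=Au^k$. The norms $\|F^k\|_n$ are bounded uniformly in $k$ and $n$, and vanish for $|n|>k+1$. For $|n|<k$, the data $F^k$ and $F$ produce the same $Z_n$ and $w_n$. Hence $u_{F^k}\to u_F$ in $\Hl$.

Since $\cA(u^k,p)=\cA(u^k,q)=0$, the functions $Y_n$ built from $F^k$ equal one and the same $Y^k\in\operatorname{span}\{1,h\}$ for all large $|n|$. By \eqref{uF}, the homogeneous solution $u^k-u_{F^k}+Y^k$ tends to zero at both ends. It vanishes by the maximum principle. So $u-u_F=-\lim Y^k$ lies in $\operatorname{span}\{1,h\}$.

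\smallskip\noindent\textbf{Two-sided estimates.}
Let $u=u_F+c_0+ch$ with arbitrary $c_0,c$, and put $\gamma_n=c-\la F,(\chi_0-\chi_n)p\ra$. Then $ch+Y_n=\Psi_n+\gamma_n(h-t_n)$, and \eqref{uF} reads
\begin{equation}\label{expand}
\|u-c_0-\Psi_n-\gamma_n(h-t_n)\|_{H^1(D_n)}\le C\rho_n .
\end{equation}
By the definition of $\Psi_n$,
\[
\Psi_{n+1}-\Psi_n=\gamma_n(t_{n+1}-t_n)+\la F,\theta_{n+1}(q-t_{n+1}p)\ra .
\]
So \eqref{incr} and \eqref{qest} give $|\gamma_n|/P_n\le C(|\Psi_{n+1}-\Psi_n|+\|F\|_{n+1})$. With \eqref{hest} and \eqref{expand}, this proves \eqref{up}.

The functional $W_n(\,\cdot\,,q-t_np)$ has norm at most $C$ on $H^1(D_n)$. It vanishes at $h-t_n$ and takes the value $-1$ at the function $1$. Applying it in \eqref{expand}, we find
\begin{equation}\label{low}
|c_0+\Psi_n|\le C\big(\|u\|_{H^1(D_n)}+\rho_n\big).
\end{equation}
Estimates \eqref{triv}, \eqref{up} and \eqref{low} give \eqref{equiv}. In particular, $u$ is bounded exactly when $c$ is admissible. The same estimates applied to $u-K^\pm$ give the stabilization criterion, because $\rho_n\to0$ along any end on which $\|F\|_n\to0$. This proves (i) and (ii).

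If $F=0$, then $u_F=0$ and $\Psi_n=ct_n$, so (iii) follows from \eqref{incr}.
\end{proof}

\begin{remark}
Suppose that $F$ is given by functions $f,g$ satisfying
\begin{itemize}
\item[\bf(H3)] $\sup_n\big(\|f\|_{L^2(D_n)}+\|g\|_{L^2(\Sigma_n^{n+1})}\big)<\infty$.
\end{itemize}
The expression in \eqref{crit} differs from $\Psi_n(c)$ by integrals over $\{0<x_1<1\}$ and $\{n<x_1<n+1\}$. The former have the form $c'+c''t_n$, and the latter are bounded by \eqref{qest}. So Theorem~\ref{main}(i) is then equivalent to the criterion \eqref{crit}.
\end{remark}

\section{The case of integrable data}\label{s4}

For $n\ge0$ define
\[
\omega_n=P_n\sum_{j\ge n}\frac1{P_j}\quad\text{or}\quad\omega_n=P_n\sum_{0\le j\le n}\frac1{P_j},
\]
according as the right end is transient or recurrent. For $n<0$ use the sum over $j\le n$ or over $n\le j\le0$, according as the left end is transient or recurrent. Note that $\omega_n\ge1$, and that $\omega_n\ge P_n$ in a recurrent end. Put
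\[
\mu_n=\int_\GG\theta_n|f|\,dx+\int_\Sigma\theta_n|g|\,d\sigma .
\]

\begin{theorem}\label{tri}
Assume {\bf(H1)}--{\bf(H3)}. If
\begin{equation}\label{weight}
\sum_{n\in\mathbb Z}\omega_n\mu_n<\infty,
\end{equation}
then every bounded solution of \eqref{prob} stabilizes at both ends, and the following holds.
\begin{enumerate}[\rm(i)]
\item If both ends are transient, each pair $(K^-,K^+)\in\R^2$ is the pair of limits of exactly one bounded solution.
\item If exactly one end is transient, bounded solutions exist, and any two differ by a constant.
\item If both ends are recurrent, bounded solutions exist if and only if
\[
\int_\GG fp\,dx+\int_\Sigma gp\,d\sigma=0 .
\]
The integrals converge absolutely, and any two bounded solutions differ by a constant.
\end{enumerate}
Conversely, suppose that $f,g\ge0$ for all large $x_1$, or $f,g\le0$ for all large $x_1$. If a bounded solution exists, then $\sum_{n\ge0}\omega_n\mu_n<\infty$. The same holds for the left end.
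\end{theorem}

\begin{proof}
\textbf{Sufficiency.}
For $r<2$ close to $2$, the Sobolev and trace inequalities give $\|F\|_n\le C(\|\theta_nf\|_{L^r}+\|\theta_ng\|_{L^r})$. Since $\mu_n\to0$, interpolation with {\bf(H3)} shows that $\|F\|_n\to0$ as $|n|\to\infty$.

Let the right end be transient, and put $t_\infty=\lim t_n$. By \eqref{incr} and \eqref{qest}, $|q-t_np|\le C\omega_j$ in $I_j$ for $1\le j\le n\le\infty$. By dominated convergence,
\[
\Psi_n(c)=ct_n+\sum_{j=1}^n\la F,\theta_j(q-t_np)\ra
\]
has a limit $\Psi_\infty(c)$ for every $c$, and
\begin{equation}\label{rate1}
|\Psi_\infty-\Psi_n|\le(t_\infty-t_n)\Big(|c|+C\sum_{j=1}^nP_j\mu_j\Big)+C\sum_{j>n}\omega_j\mu_j .
\end{equation}

Let the right end be recurrent. Now $p+|q|+t_np\le C\omega_j$ in $I_j$ for $0\le n\le j$. With $c^+=\sum_{j\ge1}\la F,\theta_jp\ra$ we have
\[
\Psi_n(c^+)=\sum_{j=1}^n\la F,\theta_jq\ra+t_n\sum_{j>n}\la F,\theta_jp\ra .
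\]
This sequence converges, and
\begin{equation}\label{rate2}
|\Psi_\infty(c^+)-\Psi_n(c^+)|\le C\sum_{j>n}\omega_j\mu_j .
\end{equation}
Since $t_n\to\infty$, the sequence $\Psi_n(c)$ is unbounded for $c\ne c^+$.

The left end is treated in the same way, with $c^-=-\sum_{j\le0}\la F,\theta_jp\ra$. Now apply Theorem~\ref{main}. In case (i) every $c$ is admissible and $K^\pm=c_0+ct_{\pm\infty}+\Psi_{\pm\infty}(0)$. The map $(c_0,c)\mapsto(K^-,K^+)$ is bijective because $t_{-\infty}<t_{+\infty}$. In case (ii) exactly one $c$ is admissible. In case (iii) an admissible $c$ exists exactly when $c^+=c^-$, which is the stated orthogonality.

\smallskip\noindent\textbf{Necessity.}
By symmetry it suffices to treat $f,g\ge0$ for $x_1>l$, where $l\ge0$. Let $u$ be a bounded solution. For $n>m\ge l$, \eqref{mono} and \eqref{green} give
\begin{equation}\label{nec}
0\le\la F,(\chi_m-\chi_n)(t_{n+1}p-q)\ra=t_{n+1}W_m(u,p)-W_m(u,q)-W_n(u,t_{n+1}p-q).
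\end{equation}
The last term is bounded in $n$, by \eqref{qest}.

If the end is transient, monotone convergence yields $\sum_{j>l}\la F,\theta_j(t_\infty p-q)\ra<\infty$. In $I_j$ we have $t_\infty p-q\ge(t_\infty-t_{j+1})p\ge\omega_j/C$, and the claim follows.

If the end is recurrent, divide \eqref{nec} by $t_{n+1}$ and let $n\to\infty$. We get $W_m(u,p)\ge0$ for all $m\ge l$. The function $v=q-s_lp$ is nonnegative for $x_1\ge l$, and
\[
\la F,(\chi_l-\chi_n)v\ra=W_l(u,v)-W_n(u,q-t_np)-(t_n-s_l)W_n(u,p)
\]
is bounded above for $n>l$. So $\sum_{j>l}\la F,\theta_jv\ra<\infty$. For large $j$ we have $v\ge(s_{j-1}-s_l)p\ge\omega_j/C$ in $I_j$, which completes the proof.
\end{proof}

If $a$ is the identity and $b=b_1(x_1)e_1$, then $p$ is a multiple of $\exp(-\int_0^{x_1}b_1)$. This gives two examples of behaviour that does not occur with periodic ends.

\begin{example}
For $b_1=-\kappa x_1/(1+x_1^2)$, the numbers $P_n$ are of order $(1+|n|)^\kappa$. Case (i) occurs for $\kappa>1$ and case (iii) for $\kappa\le1$, although $b\to0$ at infinity for every $\kappa$.
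\end{example}

\begin{example}
Let $b_1=-1$ on the intervals $(3^k,2\cdot3^k)$, $k\ge0$, and $b_1=1$ elsewhere. The left end is transient. Since $P_n$ is of order one at $n=3^k$, the right end is recurrent. At $n=2\cdot3^k$ we have $\omega_n\ge P_n\ge e^{n/2}/C$. So there is no bounded solution for $f=e^{-|x_1|/4}$, $g=0$. Exponential decay of the data cannot replace \eqref{weight}.
\end{example}

\section{The case of periodic or stationary ergodic ends}\label{s5}

In this section $(a,b)=(a^\pm,b^\pm)$ for $\pm x_1>1$. The pairs $(a^\pm,b^\pm)$ are defined in all of $\GG$ and satisfy {\bf(H1)} and {\bf(H2)}. We denote their operators by $A^\pm$. A tilde marks the objects of Sections~\ref{s2} and \ref{s3} constructed for $A^+$. Arguments are given for the right end, the left one being symmetric.

First let $(a^\pm,b^\pm)$ be $1$-periodic in $x_1$. The argument at the start of Section~\ref{ssp}, applied on $(\R/\mathbb Z)\times Q$, gives positive periodic adjoint solutions $p^\pm$ for $A^\pm$, unique up to a factor. Their fluxes are the effective drifts $\bar b^\pm$ of \cite{PP}.

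\begin{theorem}\label{per}
Let the ends be periodic.
\begin{enumerate}[\rm(i)]
\item The right end is transient if and only if $\bar b^+<0$, and the left end if and only if $\bar b^->0$. Condition \eqref{weight} means that $f,g$ are integrable over each end with nonzero effective drift, and that $(1+|x_1|)f$, $(1+|x_1|)g$ are integrable over each end with zero effective drift.
\item Let $\bar b^+\ne0$ and $\bar b^-\ne0$. Then $Au=F$ has a bounded solution if and only if
\[
\sup_n\|F\|_n+\sup_{n>0}|\la F,(\chi_0-\chi_n)p^+\ra|+\sup_{n<0}|\la F,(\chi_0-\chi_n)p^-\ra|<\infty
\]
and, in the case $\bar b^-<0<\bar b^+$, also $\sum_n\la F,\theta_np\ra=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By uniqueness, $\tilde p(x+e_1)=e^\lambda\tilde p(x)$ for some $\lambda\in\R$. By \eqref{compare}, $P_n\asymp e^{\lambda n}$ for $n\ge0$. A shift by $e_1$ multiplies $p^+/\tilde p$ by $e^{-\lambda}$. So Lemma~\ref{sign}, applied to $\pm p^+$, gives $\bar b^+>0$ if $\lambda<0$ and $\bar b^+<0$ if $\lambda>0$. If $\lambda=0$, then $\tilde p$ is a multiple of $p^+$ and $\bar b^+=0$. Finally, $\omega_n$ is bounded for $n\ge0$ if $\lambda\ne0$, and is of order $1+n$ if $\lambda=0$.

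(ii) The finiteness of the suprema is necessary by \eqref{triv} and by \eqref{green} with $v=p^\pm$. If $\bar b^-<0<\bar b^+$, then $P_n$ decays exponentially at both ends, and \eqref{green} gives
\begin{equation}\label{orth}
\sum_n\la Au,\theta_np\ra=0\qquad\text{for every bounded }u\in\Hl .
\end{equation}
So the last condition is necessary too.

For sufficiency, define $\la F^+,\varphi\ra=\la F,\chi_1\varphi\ra$. The function $p^+/\bar b^+$ satisfies \eqref{qclass} for $A^+$. Hence, with $\tau=\max_{S_0}p^+/(\bar b^+\tilde p)$, we have $\tilde q=p^+/\bar b^+-\tau\tilde p$ and $\tilde t_n=\tau(e^{-\lambda n}-1)$. For the data $F^+$ this gives
\[
\tilde\Psi_n(c)=-c\tau+\frac1{\bar b^+}\la F^+,(\chi_0-\chi_n)p^+\ra+\tau e^{-\lambda n}\big(c-\la F^+,(\chi_0-\chi_n)\tilde p\ra\big).
\]
The numbers $\la F^+,\theta_j\tilde p\ra$ are $O(e^{\lambda j})$ and vanish for $j\le0$. So $c=0$ is admissible if $\lambda>0$, and $c=\sum_j\la F^+,\theta_j\tilde p\ra$ is admissible if $\lambda<0$. Theorem~\ref{main} provides a bounded solution of $A^+u^+=F^+$.

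Construct $u^-$ symmetrically. Then $F'=F-A(\chi_2u^++(1-\chi_{-3})u^-)$ has compact support. For such data and large $\pm n$, the quantity $\Psi_n(c)-t_n(c-c^\pm)$ is constant, where $c^\pm$ are as in the proof of Theorem~\ref{tri} and $c^+-c^-=\sum_n\la F',\theta_np\ra$. An admissible $c$ therefore exists if one of the ends is transient. If both are recurrent, then $c^+=c^-$ by \eqref{orth} and the hypothesis. In either case the problem with data $F'$ has a bounded solution, and hence so does the problem with data $F$.
\end{proof}

\begin{theorem}\label{erg}
Let each pair $(a^\pm,b^\pm)$ be random, with a law on $L^1_{\rm loc}$ that is invariant and ergodic under the shift by $e_1$. There are deterministic numbers $\lambda^\pm$ such that, almost surely, the following holds.
\begin{enumerate}[\rm(i)]
\item $n^{-1}\log P_n\to\lambda^\pm$ as $n\to\pm\infty$. The right end is transient if and only if $\lambda^+>0$, and the left end if and only if $\lambda^-<0$.
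\item Whenever $\|f\|_{L^2(D_n)}+\|g\|_{L^2(\Sigma_n^{n+1})}=O(e^{-\gamma|n|})$ with $\gamma>0$, condition \eqref{weight} holds, and every bounded solution stabilizes at an exponential rate.
\end{enumerate}
\end{theorem}

\begin{proof}
If the coefficients converge in $L^1_{\rm loc}$, then the corresponding functions $\tilde p$ converge locally uniformly, by Lemma~\ref{local} and uniqueness. So $\tilde p$ depends measurably on the coefficients. By uniqueness again, $\log(\tilde P_{n+1}/\tilde P_n)$ is a bounded stationary ergodic sequence. Let $\lambda^+$ be its mean. Birkhoff's theorem and \eqref{compare} give the limit in (i), and with it the type of the end when $\lambda^+\ne0$.

Kesten's theorem \cite{Ke} states that the partial sums $X_n$ of a stationary sequence satisfy $\liminf X_n/n>0$ almost surely on the event $\{X_n\to+\infty\}$. If $\lambda^+=0$, it follows that almost surely $P_n$ does not tend to infinity, so the end is recurrent.

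In all cases $\log P_n=\lambda^+n+o(n)$ implies $\omega_n=e^{o(n)}$. Hence \eqref{weight} holds and the right-hand side of \eqref{rate2} decays exponentially. If $\lambda^+>0$, the right-hand side of \eqref{rate1} is at most $e^{-\min\{\lambda^+,\gamma\}n+o(n)}$. Since $\rho_n$ also decays exponentially, \eqref{up} gives (ii).
\end{proof}

\section{The case of unbounded convection}\label{s6}

Here we assume {\bf(H1)}, but $b$ is only bounded on each finite section. We consider the homogeneous problem only. Let $\mathcal N$ be the space of solutions of $Au=0$ in $\Hl\cap L^\infty(\GG)$.

\begin{theorem}\label{log}
\begin{enumerate}[\rm(i)]
\item There is $\varepsilon=\varepsilon(d,Q,\Lambda)>0$ with the following property. If $|b(x)|\le\varepsilon\log|x_1|$ for large $|x_1|$, then every $u\in\mathcal N$ converges uniformly to constants at both ends, and $\dim\mathcal N\le2$.
\item Let $a$ be the identity. For every $N$ there is a smooth $b$ with $|b(x)|=O(\log(2+|x_1|))$ and $\dim\mathcal N\ge N$.
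\end{enumerate}
\end{theorem}

\begin{proof}
(i) The maximum principle gives $\ov u_m\le\max\{\ov u_l,\ov u_n\}$ for $l<m<n$. So the bounded sequence $\ov u_n$ is eventually monotone as $n\to+\infty$, and so is $\un u_n$.

Put $M_n=\max\{\ov u_{n-1},\ov u_{n+1}\}$ and apply \eqref{expH} to $M_n-u\ge0$ in $I_n$. Take $\varepsilon=1/C$, with $C$ from \eqref{expH}. For large $n$ we get
\[
\ov u_n-\un u_n\le M_n-\un u_n\le e^C(n+1)\big(|\ov u_{n+1}-\ov u_n|+|\ov u_n-\ov u_{n-1}|\big).
\]
Thus $\sum_{n\ge1}(\ov u_n-\un u_n)/n<\infty$, and the two sequences have the same limit. By the maximum principle $u$ converges uniformly to it. The same holds at $-\infty$. The two limits determine $u$, again by the maximum principle.

(ii) Take disjoint closed balls $B_1',\dots,B_N'\subset Q$, and let $B_i$ be the concentric balls of half the radius. Choose $\eta_i\in C_0^\infty(Q)$ with disjoint supports, $0\le\eta_i\le1$ and $\eta_i=1$ on $B_i'$. Choose a smooth $\psi(x')$ equal to $1$ on $\bigcup B_i$ and to $-1$ outside $\bigcup B_i'$. Put
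\[
U=\psi(x')\log(1+x_1^2),\qquad b=-\nabla U .
\]
Then $b$ has logarithmic growth, and $Au=-e^{-U}\operatorname{div}(e^U\nabla u)$. Where $\nabla\eta_i\ne0$ we have $e^U=(1+x_1^2)^{-1}$, so $E_i=\int_\GG e^U|\nabla\eta_i|^2\,dx$ is finite.

Let $u_i^k$ minimize $\int_{G_{-k}^k}e^U|\nabla u|^2\,dx$ subject to $u=\eta_i$ on $S_{\pm k}$. Then $0\le u_i^k\le1$, and the energy of $u_i^k$ is at most $E_i$. In $\R\times B_j$ we have $e^U=1+x_1^2$. Integrating along $x_1$, we obtain for $0<s<k$
\[
\int_{B_j}|u_i^k(s,x')-\delta_{ij}|^2\,dx'\le E_i\int_s^\infty\frac{dt}{1+t^2}\le\frac{E_i}s .
\]
A subsequence converges weakly in $\Hl$ to some $u_i\in\mathcal N$ satisfying the same estimate. Letting $s\to\infty$ shows that $u_1,\dots,u_N$ are linearly independent.
\end{proof}

\section{Local estimates}\label{s7}

The facts below are the De Giorgi--Nash--Moser estimates \cite[Theorems 8.17--8.22]{GT} and Caccioppoli's inequality. They do not require $a$ to be symmetric. They hold up to a Lipschitz boundary carrying the natural boundary condition. Indeed, bi-Lipschitz flattening followed by even reflection turns a solution, or an adjoint solution, into an interior solution of an equation of the same form.

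\begin{lemma}\label{local}
Let $z$ be a solution of $Az=0$, or an adjoint solution, in $G_{n-1}^{n+2}$. For some $\alpha=\alpha(d,Q,\Lambda)>0$,
\[
\|z\|_{C^\alpha(\ov D_n)}+\|\nabla z\|_{L^2(D_n)}\le C\|z\|_{L^2(G_{n-1}^{n+2})} .
\]
If $z\ge0$, then $\max_{\ov D_n}z\le C\min_{\ov D_n}z$.
\end{lemma}

Solutions with a bounded right-hand side are also continuous up to such a boundary. The strong maximum principle takes the following form: a supersolution that attains its minimum at an interior point, or at a point near which the homogeneous Neumann condition holds, is constant. Hence a solution of $Az=0$ attains its extreme values over $\ov{G_l^m}$ on $S_l\cup S_m$.

Finally, assume {\bf(H1)} and $|b|\le B$ in $I_n$. By scaling, Harnack's inequality holds on balls of radius $1/(C(1+B))$ with a constant independent of $B$. Any two points of $S_n$ are joined by a chain of at most $C(1+B)$ such balls. So every nonnegative solution of $Az=0$ in $I_n$ satisfies
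\begin{equation}\label{expH}
\ov z_n\le e^{C(1+B)}\,\un z_n .
\end{equation}

\begin{thebibliography}{99}
\bibitem{AP} G. Allaire, A. Piatnitski, On the asymptotic behaviour of the kernel of an adjoint convection-diffusion operator in a long cylinder, \emph{Rev. Mat. Iberoam.} 33 (2017), 1123--1148.
\bibitem{BG} E. Bolthausen, I. Goldsheid, Recurrence and transience of random walks in random environments on a strip, \emph{Comm. Math. Phys.} 214 (2000), 429--447.
\bibitem{DG1} D. Dolgopyat, I. Goldsheid, Invariant measure for random walks on ergodic environments on a strip, \emph{Ann. Probab.} 47 (2019), 2494--2528.
\bibitem{DG2} D. Dolgopyat, I. Goldsheid, Constructive approach to limit theorems for recurrent diffusive random walks on a strip, arXiv:2008.11072.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{HM} M. Hairer, C. Manson, Periodic homogenization with an interface: the multi-dimensional case, \emph{Ann. Probab.} 39 (2011), 648--682.
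\bibitem{Ke} H. Kesten, Sums of stationary sequences cannot grow slower than linearly, \emph{Proc. Amer. Math. Soc.} 49 (1975), 205--211.
\bibitem{LP} E. M. Landis, G. P. Panasenko, A variant of a theorem of Phragm\'en--Lindel\"of type for elliptic equations with coefficients that are periodic in all variables but one, \emph{Trudy Sem. Petrovsk.} 5 (1979), 105--136.
\bibitem{Ne} A. V. Neklyudov, On solutions of second order elliptic equations in cylindrical domains, \emph{Ufa Math. J.} 8:4 (2016), 131--143.
\bibitem{PaPi} I. Pankratova, A. Piatnitski, On the behaviour at infinity of solutions to stationary convection-diffusion equation in a cylinder, \emph{Discrete Contin. Dyn. Syst. Ser. B} 11 (2009), 935--970.
\bibitem{PP} I. Pettersson, A. Piatnitski, Stationary convection-diffusion equation in an infinite cylinder, \emph{J. Differential Equations} 264 (2018), 4456--4487; arXiv:1704.03893.
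\bibitem{Pi} A. L. Piatnitski, On the behaviour at infinity of the solution of a second-order elliptic equation given on a cylinder, \emph{Russian Math. Surveys} 37:2 (1982), 249--250.
\bibitem{YZ} P. Yu, Y. Zhang, Invariant densities on cylinders with an interface: existence, uniqueness, and exponential asymptotics, arXiv:2507.15536.
\end{thebibliography}

\end{document}
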